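# Sharp uniqueness for an inverse problem for a hyperbolic system with several unknown speeds in one space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K(x),M(x)$ be positive definite $N\times N$ matrices on $[0,\infty)$ and let $U$ be the matrix solution of $MU_{tt}-(KU_x)_x=0$ generated by an impulse at $x=0$. We ask whether the response $KU_x(0,\cdot)$, together with one of $K,M$, determines the other. For $N=1$ it does, with no regularity assumption, by Krein's theorem on strings. For $N\ge2$ we prove that uniqueness holds for coefficients with modulus of continuity $\omega$ if and only if $\int_0^1dh/\omega(h)=\infty$. In the positive result the speeds are unknown and may cross, and the coefficients may jump. The negative result shows that Krein's theorem fails for matrix strings, even for strings which are Hölder continuous of every order less than one.

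## 1. Introduction

Throughout, $\preccurlyeq$ denotes an inequality which holds after its right side is multiplied by a constant, $H$ is the Heaviside function, bold letters are column vectors, and $\mathbf e_1,\mathbf e_2$ is the standard basis of $\mathbb R^2$. A *modulus* is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The class $C^\omega$ consists of the bounded functions with $|f(x)-f(y)|\preccurlyeq\omega(|x-y|)$. A function is *piecewise* $C^\omega$ if it is $C^\omega$ on each open interval of a locally finite partition.

A *medium* is a pair $(K,M)$ of measurable real symmetric $N\times N$ matrix functions on $[0,\infty)$ with $\kappa^{-1}I\le K,M\le\kappa I$ for some $\kappa$. Let $U(x,t)$ be the matrix solution of
$$MU_{tt}-(KU_x)_x=0\ \text{ for }x>0,\qquad U=0\ \text{ for }t<0,\qquad U(0,t)=\delta(t)I.\tag{1.1}$$
The goal is to recover the medium from its *response* $R(t):=-(KU_x)(0,t)$.

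System (1.1) describes normally incident waves in a layered anisotropic elastic solid. It also includes the Timoshenko beam, one of the models which motivated Rakesh and Sacks in [RS10]. If $w$ is the deflection of the beam and $\psi$ the rotation of its cross-section, then $(w-x\psi,\psi)$ satisfies (1.1) on bounded intervals with
$$M=G^T\operatorname{diag}(m_1,m_2)G,\qquad K=G^T\operatorname{diag}(k_1,k_2)G,\qquad G=\begin{bmatrix}1&x\\0&1\end{bmatrix}.$$
Here $m_1,m_2$ are the mass density and the rotary inertia, and $k_1,k_2$ are the shear and bending stiffnesses. Damage changes the stiffnesses, so in this application the speeds of propagation are among the unknowns.

The speeds are the reciprocal square roots of the eigenvalues of $K^{-1}M$. We write $\mu(x)^2$ for the largest eigenvalue and
$$t_s(x):=2\int_0^x\mu(y)\,dy$$
for the round trip time at the slowest speed. The forward problem is described in Theorem 3 at the end of this section.

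Every medium with $KM=I$ has the response $\delta'(t)I$. *We therefore assume that one of $K,M$ is known.* When $N=1$ nothing else is needed: by the theorem of Krein (see [DM76], [KW82]) the response determines even an arbitrary mass measure.

A linearization shows what changes when there are two speeds. Take $K=I$ and $M=\operatorname{diag}(1,c(x)^2)$ with $c>1$, and add a small off-diagonal entry $h(x)$. The fast wave $\delta(t-x)$ then generates a slow wave $w$ with
$$w_{xx}-c(x)^2w_{tt}=h(x)\delta''(t-x),\qquad w=0\ \text{ for }t<x.$$
The perturbation is invisible if $w$ has zero Cauchy data on $x=0$. With $x$ as the evolution variable, this is a wave equation with a moving boundary $t=x$. Oscillations of $c$ can amplify $w$ by parametric resonance, and reflection at the boundary can transfer energy from one frequency to another. So uniqueness depends on whether energy can come down from infinite frequency within a finite distance. Our two results say exactly when this can happen.

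**Theorem 1 (Uniqueness).** *Suppose $\int_0^1dh/\omega(h)=\infty$. Let $(K,M)$ and $(\tilde K,\tilde M)$ be piecewise $C^\omega$ media with either $K=\tilde K$ or $M=\tilde M$. If $X>0$ and $R=\tilde R$ on $t<t_s(X)$, then the media agree a.e. on $[0,X]$.*

Nothing is assumed about the multiplicities of the speeds or about the eigenvectors. Constant diagonal media show that $t_s(X)$ cannot in general be reduced. In particular, for a Timoshenko beam with known inertia, the response determines both stiffnesses.

**Theorem 2 (Non-uniqueness).** *Suppose $\int_0^1dh/\omega(h)<\infty$. There is a $2\times2$ medium $(I,M)$ with $M\in C^\omega$ and $M_{12}\not\equiv0$ whose response is diagonal for all $t$. Consequently the two different media with $K=I$ and mass matrices*
$$\begin{bmatrix}M_{11}&M_{12}\\M_{12}&M_{22}\end{bmatrix},\qquad\begin{bmatrix}M_{11}&-M_{12}\\-M_{12}&M_{22}\end{bmatrix}$$
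*have the same response. Moreover the two speeds are uniformly separated, and $M$ is Lipschitz on $[h,\infty)$ for every $h>0$.*

Adding uncoupled components gives examples for all $N\ge2$, and the duality described in Section 2 gives examples with $M=I$ and $K$ unknown. So, for $N\ge2$, **$C^\omega$ is a uniqueness class if and only if $\omega$ satisfies the Osgood condition** $\int_0^1dh/\omega(h)=\infty$. For instance, uniqueness holds for the modulus $h\log(1/h)$ and fails for $h\log(1/h)(\log\log(1/h))^2$.

The two media in Theorem 2 have equal speeds, and their polarizations twist in opposite directions. We do not know whether the speeds can also be made to differ within $C^\omega$.

Belishev, Blagovestchenskii and Ivanov [BBI97], [BI02], [BI03] studied self-adjoint systems with two known speeds and unknown lower order terms. They obtained reconstruction from the response supplemented by an extra function, a characterization of the data, and uniqueness near the boundary. Morassi, Nakamura and Sini [MNS05] proved uniqueness for connected beams, and Rakesh and Sacks [RS10] proved stability for the lower order terms without self-adjointness. Belishev and Pestov [BP15] characterized the responses of systems with smooth, separated, variable speeds.

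In spectral theory, [LM00] treats first order systems with a known constant principal part, while the uniqueness theorems in [AD12] for matrix canonical systems take a chain of inner functions as additional data. As far as we know, the matrix form of Krein's uniqueness theorem had not been decided. For a regularity threshold of a different kind, in Calderón type problems, see [DEHKN26].

Our proofs borrow several ideas. The estimate for smooth media in Section 2 is a matrix form of the sideways energy and Riccati arguments of [Sy86] and [SWG96]. Mollification at a frequency dependent scale, and growth by parametric resonance, come from [CDS79] and [CJS87]; they were used in the space variable in [CZ02] and [FZ15]. The Osgood condition is also known to be the threshold for backward parabolic uniqueness [DP05]. Resonance alone cannot prove Theorem 2, since it occurs for scalar strings too. The additional ingredient is the transfer to lower frequencies in Lemma 8, which uses both speeds.

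We end with the standard facts about (1.1) which we need.

**Theorem 3 (The forward problem).** *For $\operatorname{Re}\tau>0$, $x\ge0$ and $\mathbf f\in\mathbb C^N$ there is a unique $\mathbf u\in H^1(x,\infty)$ with*
$$(K\mathbf u')'=\tau^2M\mathbf u,\qquad\mathbf u(x)=\mathbf f.\tag{1.2}$$
*Define the impedance $\zeta(x,\tau)$ by $-(K\mathbf u')(x)=\tau\zeta\mathbf f$, and put $Z:=(\zeta+I)^{-1}$.*

*(a) The matrix $\zeta$ is symmetric and holomorphic in $\tau$, with $\operatorname{Re}\zeta>0$ and $|\zeta|\preccurlyeq|\tau|/\operatorname{Re}\tau$. The Laplace transform of $R$ is $\tau\zeta(0,\tau)$, and*
$$\zeta'=\tau(\zeta K^{-1}\zeta-M).\tag{1.3}$$

*(b) For two media with the same $\kappa$,*
$$|Z-\tilde Z|\preccurlyeq\frac{|\tau|}{\operatorname{Re}\tau}\big(\|K-\tilde K\|_\infty+\|M-\tilde M\|_\infty\big).\tag{1.4}$$
*If $K,\kappa$ are fixed and $M_n\to M$ pointwise, then $\zeta_n\to\zeta$ pointwise.*

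*(c) Media which agree on $[0,h]$ have the same response on $t<2h/\kappa$.*

Theorems 1, 2 and 3 are proved in Sections 2, 3 and 4 respectively.

## 2. Proof of Theorem 1

Objects belonging to the second medium carry a tilde. Constants depend only on $N$ and $\kappa$ unless we say otherwise.

Since $Z-\tilde Z=Z(\tilde\zeta-\zeta)\tilde Z$, we have $R=\tilde R$ on $t<T$ exactly when the inverse Laplace transform of $(Z-\tilde Z)(0,\cdot)$ vanishes there. If $\mathbf u$ solves the equation in (1.2), then $K\mathbf u'$ solves it for the dual medium $(M^{-1},K^{-1})$. Passing to the dual replaces $\zeta$ by $\zeta^{-1}$ and $Z$ by $I-Z$, and leaves $t_s$ unchanged. So it suffices to treat $K=\tilde K$. Put $L:=K^{-1}$ and $\delta M:=M-\tilde M$.

### 2.1 Smooth media

Here $K,M,\tilde M$ are smooth with bounded derivatives of every order, and their first derivatives are bounded by $\Lambda\ge1$. Let $S$ be the positive definite solution of $SLS=M$, and define
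$$W:=(\zeta+S)^{-1},\qquad F:=W(\zeta-\tilde\zeta)\tilde W=\tilde W-W-W(S-\tilde S)\tilde W.\tag{2.1}$$
Since $\operatorname{Re}\zeta>0$, we have $|W|+|F|\preccurlyeq1$. Also
$$F=-E(Z-\tilde Z)\tilde E^T,\tag{2.2}$$
where both $E=I+W(I-S)$ and $E^{-1}=I+Z(S-I)$ are bounded. From (1.3),
$$W'=\tau(LSW+WSL-L)-WS'W,\tag{2.3}$$
$$F'=\tau\mathcal SF-WS'F-F\tilde S'\tilde W-\tau W(\delta M)\tilde W,\qquad\mathcal SF:=LSF+F\tilde SL.\tag{2.4}$$

At depth $x$ we use the inner product $\langle F,G\rangle=\operatorname{tr}(KFKG^*)$. It is equivalent to the standard one, and its $x$ derivative is $O(\Lambda)$. In this inner product $\mathcal S$ is self-adjoint and uniformly positive, and so is $\mathcal S_0F:=LSF+FSL$. Hence the propagator of the homogeneous part of (2.4) over a distance $\ell$ has norm
$$\preccurlyeq e^{C_1(\operatorname{Re}\tau+\Lambda)\ell}\tag{2.5}$$
for some $C_1\ge1$. We write $\|G\|_\sigma^2:=\frac1{2\pi}\int|G(\sigma+i\eta)|^2d\eta$.

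**Proposition 4.** *There is a constant $C_2\ge1$ such that, with $\sigma=C_2\Lambda$,*
$$\|\delta M\|_{L^2(x,x+\ell)}\preccurlyeq e^{C\Lambda\ell}\,\|F(x,\cdot)/\tau\|_\sigma\qquad\text{for all }x,\ell\ge0.$$

*Proof.* Put $r:=W-(2S)^{-1}$ and $r_1:=-\frac14\mathcal S_0^{-1}(S^{-1}S'S^{-1})$, so that $|r_1|\preccurlyeq\Lambda$. Then (2.3) reads
$$r'=\mathcal S_0(\tau r-r_1)+O(\Lambda|r|).\tag{2.6}$$
If $C_2$ is large and $\operatorname{Re}\tau\ge\sigma$, the function $e=|r-r_1/\tau|$ therefore satisfies $e'\ge C^{-1}(\operatorname{Re}\tau)e-C'/|\tau|$, where $C'$ depends on the medium. As $e$ is bounded in $x$, this forces $|\tau r-r_1|\preccurlyeq C'/\operatorname{Re}\tau$.

Next put $Y:=F/\tau$. By (2.1), as $\operatorname{Re}\tau\to\infty$ we have $\tau Y\to Y_1:=\frac14(\tilde S^{-1}-S^{-1})$. One checks that $\mathcal SY_1=\frac14S^{-1}(\delta M)\tilde S^{-1}$. So $|\delta M|\preccurlyeq|Y_1|$, and (2.4) reads
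$$Y'=\mathcal S(\tau Y-Y_1)+O\big(\Lambda|Y|+|\delta M|(|r|+|\tilde r|)\big).\tag{2.7}$$

Let $(G,G_1)$ be $(r,r_1)$ or $(Y,Y_1)$. Then $\tau G$ is bounded on $\operatorname{Re}\tau\ge\sigma$, uniformly in $x$, and tends to $G_1$ as $\operatorname{Re}\tau\to\infty$. Deforming the segment to a semicircle gives
$$\frac1{2\pi}\int_{-\rho}^\rho G(x,\sigma+i\eta)\,d\eta\longrightarrow\tfrac12G_1(x)\qquad(\rho\to\infty),$$
boundedly in $x$. We pair (2.6) and (2.7) with $G$, take real parts, integrate in $x$ and over $|\eta|\le\rho$, and let $\rho\to\infty$. The imaginary part of $\tau$ drops out by self-adjointness.

For $r$ the result is
$$\partial_x\|r\|_\sigma^2\ge(\sigma/C-C\Lambda)\|r\|_\sigma^2-C\Lambda^2.$$
Since $\|r\|_\sigma$ is bounded in $x$, we get $\|r\|_\sigma^2\preccurlyeq\Lambda$ if $C_2$ is large, and likewise for $\tilde r$. For $Y$ the result is then
$$\partial_x\|Y\|_\sigma^2+\langle\mathcal SY_1,Y_1\rangle\preccurlyeq\Lambda\|Y\|_\sigma^2+\Lambda^{1/2}|\delta M|\,\|Y\|_\sigma.$$
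Hence $\partial_x\|Y\|_\sigma^2+C^{-1}|\delta M|^2\le C\Lambda\|Y\|_\sigma^2$, and Gronwall's inequality completes the proof. ∎

### 2.2 Uniqueness near the boundary

**Lemma 5.** *Suppose $K,M,\tilde M\in C^\omega[0,\infty)$ and $R=\tilde R$ on $t<T_0$, where $0<T_0\le1$. Then $M=\tilde M$ on $[0,T_0/(4C_1)]$.*

*Proof.* After multiplying $\omega$ by a constant, we may assume that one-sided mollification at scale $h$ changes the coefficients by at most $\omega(h)$ and produces first derivatives bounded by $\omega(h)/h$.

For holomorphic $G$ with $G/\tau$ bounded on $\operatorname{Re}\tau\ge1$, let $g$ be the inverse Laplace transform of $G/\tau^2$ and put $[G]_T:=\|e^{-t}g\|_{L^2(0,T)}$. Plancherel's theorem and causality give
$$[G]_T\preccurlyeq\sup|G/\tau|,\qquad[\Phi G]_T\preccurlyeq\sup|\Phi|\,[G]_T,\qquad[e^{-h\tau}G]_T=e^{-h}[G]_{T-h}.\tag{2.8}$$
Here $\Phi$ is any bounded holomorphic operator valued function, and the suprema are over $\operatorname{Re}\tau\ge1$. Define $d(x,T):=[(Z-\tilde Z)(x,\cdot)]_T$, so that $d(0,T_0)=0$.

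With a small constant $\nu\le1/C_1$, set
$$\delta_j:=\exp(-4^j),\qquad h_j:=\delta_j^2,\qquad\Lambda_j:=\max\Big(\frac{\omega(h_j)}{h_j},\frac{4^{j+1}}{T_0}\Big).$$
Put $\ell_j:=\nu4^j/\Lambda_j$ if $\omega(h_j)\le\delta_j$, and $\ell_j:=0$ otherwise. Since $h/\omega(h)$ is nondecreasing,
$$\int_{h_{j+1}}^{h_j}\frac{dh}{\omega(h)}\le6\cdot4^j\frac{h_j}{\omega(h_j)}.$$
The right sides have infinite sum by hypothesis, and those with $\omega(h_j)>\delta_j$ have finite sum. Hence $\sum\ell_j=\infty$. Also $C_1\ell_j\le T_0/4$.

We claim that, for large $j$ and $T_0/2\le T\le T_0$, the inequality $d(x,T)\le\delta_j$ implies
$$\|\delta M\|_{L^2(x,x+\ell_j)}\le\delta_{j-1},\qquad d(x+\ell_j,T-C_1\ell_j)\le\delta_{j-1}.\tag{2.9}$$
This is trivial if $\ell_j=0$. Otherwise mollify both media at scale $h_j$. By (1.4) and (2.8), this changes $d$ and $\delta M$ by $O(\delta_j)$. We apply Section 2.1 to the mollified media, with $\Lambda=\Lambda_j$.

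By (2.2), $[F(x,\cdot)]_T\preccurlyeq\delta_j$. Splitting the time integral at $T$, we obtain
$$\|F(x,\cdot)/\tau^2\|_\sigma\preccurlyeq[F(x,\cdot)]_T+e^{-(\sigma-1)T}\preccurlyeq\delta_j.$$
We use this bound where $|\tau|\le\delta_j^{-2/3}$, and $|F|\preccurlyeq1$ elsewhere, to get $\|F(x,\cdot)/\tau\|_\sigma\preccurlyeq\delta_j^{1/3}$. Since $e^{\Lambda_j\ell_j}=\delta_j^{-\nu}$, Proposition 4 gives
$$\|\delta M\|_{L^2(x,x+\ell_j)}\preccurlyeq\delta_j^{1/3-C\nu}.$$
Now write Duhamel's formula for (2.4) on $[x,x+\ell_j]$ and multiply it by $e^{-C_1\ell_j\tau}$. From (2.5) and (2.8),
$$[F(x+\ell_j,\cdot)]_{T-C_1\ell_j}\preccurlyeq e^{C_1\Lambda_j\ell_j}\big([F(x,\cdot)]_T+\|\delta M\|_{L^1(x,x+\ell_j)}\big)\preccurlyeq\delta_j^{1/3-C\nu}.$$
Choose $\nu$ with $C\nu<1/12$. As $\delta_{j-1}=\delta_j^{1/4}$, the claim (2.9) follows for the original media when $j$ is large.

Given a large $j_0$, choose $j_1$ with $T_0/4\le C_1\sum_{j_0}^{j_1}\ell_j\le T_0/2$. Starting at $(x,T)=(0,T_0)$, apply (2.9) with $j=j_1,j_1-1,\dots,j_0$. This gives
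$$\|\delta M\|_{L^2(0,T_0/(4C_1))}\le\sum_{j\ge j_0}\delta_{j-1},$$
and the right side tends to zero as $j_0\to\infty$. ∎

### 2.3 Continuation in depth

Let $[0,x_0]$ be the largest interval on which $M=\tilde M$ a.e., and suppose $x_0<X$. Take $\tau$ real and large, and write (1.2) as $\mathbf u'=\tau L\mathbf p$, $\mathbf p'=\tau M\mathbf u$.

Divide $[0,x_0]$ into finitely many intervals on which the coefficients are nearly constant. On each, use the norm $(\mathbf u^TS_*\mathbf u+\mathbf p^TS_*^{-1}\mathbf p)^{1/2}$, where $S_*$ is a value of $S$ on that interval. Because $(LS)^2=LM$, the logarithmic derivative of this norm is at most $\tau(\mu+\epsilon)$ in absolute value, with $\epsilon$ as small as we wish. So, for every $\epsilon>0$, solutions grow across $[0,x_0]$ in either direction by at most $C_\epsilon e^{\tau(t_s(x_0)/2+\epsilon)}$.

Let $\Psi$ be the $H^1$ matrix solution with $\Psi(0)=I$. Then $\Psi(x_0)^{-1}$ is the value at $0$ of the solution with the bounded Cauchy data $(I,-\zeta(x_0))$ at $x_0$, so it obeys this growth bound. The same holds for $\tilde\Psi$. By (1.3), $\Psi^T(\zeta-\tilde\zeta)\tilde\Psi$ is constant on $[0,x_0]$, and by hypothesis its value at $0$ is $O(e^{-\tau(t_s(X)-\epsilon)})$. Hence
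$$(Z-\tilde Z)(x_0,\tau)=O(e^{-T'\tau})\qquad\text{for some }T'>0.$$
By the Phragmén–Lindelöf principle, $e^{T'\tau}(Z-\tilde Z)(x_0,\tau)$ is bounded on the right half plane. So the media restricted to $[x_0,\infty)$ have the same response on $t<T'$.

These media are $C^\omega$ on some interval $(x_0,x_0+h]$. Continue them by constants beyond it. By Theorem 3(c) their responses still agree for a short time. Lemma 5 now shows that $M=\tilde M$ just beyond $x_0$, a contradiction.

**QED**

## 3. Proof of Theorem 2

We construct a sequence of smooth media, bounded in $C^\omega$, whose off-diagonal responses tend to zero while their off-diagonal entries do not. The required medium will be a limit of these.

### 3.1 A sideways problem

Let $c(\xi)>1$ be smooth and bounded, let $D=\operatorname{diag}(1,c^2)$, and let $J$ be rotation by $\pi/2$. We prescribe $z(0,\cdot)\in C_c^\infty(0,\infty)$ and seek $z=(\mathbf v,\mathbf p)(\xi,y)$ on $\xi,y\ge0$, together with $a(\xi),\theta(\xi)$, such that
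$$\mathbf v_\xi=\mathbf v_y+\mathbf p_y+(a-\theta J)\mathbf v,\qquad\mathbf p_\xi=D\mathbf v_y+\mathbf p_y-(a+\theta J)\mathbf p,\tag{3.1}$$
$$a=-(v_1+p_1),\qquad\theta=v_2+p_2=-(c^2v_2+p_2)\qquad\text{on }y=0.\tag{3.2}$$

A bounded solution with integrable $a$ defines a medium $(I,M)$ by
$$s=\exp\Big(2\int_0^\xi a\Big),\quad\vartheta=\int_0^\xi\theta,\quad x=\int_0^\xi\frac1s,\quad M(x)=s^2e^{\vartheta J}De^{-\vartheta J}.\tag{3.3}$$
With $y=t-\xi$, the distributions
$$\mathbf u=s^{-1/2}e^{\vartheta J}\big(\delta(y)\mathbf e_1+H(y)\mathbf v\big),\qquad\mathbf q=s^{1/2}e^{\vartheta J}\big(-\delta(y)\mathbf e_1+H(y)\mathbf p\big)$$
satisfy $\mathbf u_x=\mathbf q_t$ and $\mathbf q_x=M\mathbf u_t$. Indeed the $\delta'$ terms cancel, the $\delta$ terms give (3.2), and the $H$ terms give (3.1). Their Laplace transforms decay exponentially in $x$. So, with hats denoting Laplace transforms in $y$,
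$$\zeta(0,\tau)\big(\mathbf e_1+\hat{\mathbf v}(0,\tau)\big)=\mathbf e_1-\hat{\mathbf p}(0,\tau).\tag{3.4}$$
Our task is therefore to choose $c$ so that arbitrarily small data $z(0,\cdot)$ produce a twist $\vartheta$ of a fixed size.

Define
$$f_\pm=p_1\pm v_1,\qquad g_\pm=c^{-1/2}p_2\pm c^{1/2}v_2,\qquad b=\frac{c'}{2c},\qquad\partial_\pm=\partial_\xi-(1\pm c)\partial_y.$$
Let $\mathcal N$ denote any term bilinear in $(a,\theta)$ and $z$ with bounded coefficients independent of $y$. Then (3.1), (3.2) become
$$(\partial_\xi-2\partial_y)f_+=\mathcal N,\qquad\partial_\xi f_-=\mathcal N,\qquad\partial_\pm g_\pm=-bg_\mp+\mathcal N,\tag{3.5}$$
$$a=-f_+,\qquad\theta=c^{1/2}\frac{c+1}{c-1}g_+,\qquad g_-=\Big(\frac{c+1}{c-1}\Big)^2g_+\qquad\text{on }y=0.\tag{3.6}$$
Thus $f_+$ and $g_+$ move towards the boundary, and $g_-$ leaves it with speed $c-1$. Integration along characteristics gives a unique smooth solution, which continues as long as $z$ stays bounded. For later use, the functions $w_\pm:=\partial_yg_\pm\mp\frac b{2c}g_\mp$ satisfy
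$$\partial_\pm w_\pm=\mp\Big(\frac b{2c}\Big)'g_\mp\pm\frac{b^2}{2c}g_\pm+\partial_y\mathcal N+b\mathcal N.\tag{3.7}$$

Without the terms $\mathcal N$, the pair $(\psi,\phi)=(v_2,p_2)$ would solve
$$\psi_\xi=\psi_y+\phi_y,\qquad\phi_\xi=c^2\psi_y+\phi_y.\tag{3.8}$$
Solutions of (3.8) will also serve as test functions. Suppose $(\psi,\phi)$ solves (3.8) with a coefficient $\check c$ in place of $c$, and put $\Pi(\xi):=\int_0^\infty(\phi v_2+\psi p_2)\,dy$. Integration by parts and (3.2) give
$$\Pi'=\theta\,(\psi-\phi)|_{y=0}+(\check c^2-c^2)\int_0^\infty v_2\psi_y\,dy+\int_0^\infty(\phi\mathcal N+\psi\mathcal N)\,dy.\tag{3.9}$$

### 3.2 Resonance

Fix real functions $\beta,\chi\in C_c^\infty(0,1)$ with
$$\int\beta=0,\qquad\beta_1:=\int\beta(r)e^{2\pi ir}dr\ne0,\qquad\chi\ge0,\qquad\int\chi=1.$$
Let $c_0\in(1,2)$. A *cell* with parameters $(k,\epsilon)$ is an interval $[\xi',\xi'+1/k]$ on which
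$$c^2=c_0^2\big(1+\epsilon\beta(k(\xi-\xi'))\big).$$
On the whole $y$ line, solutions of (3.8) cross a cell by a Fourier multiplier $\mathcal P(\eta)$ with $|\det\mathcal P|=1$. We measure it in the norm $(c_0^2|\psi|^2+|\phi|^2)^{1/2}$, which is a multiple of $|(g_+,g_-)|$ where $c=c_0$.

**Lemma 6.** *There is a $C_0\ge1$, depending only on $\beta$, such that for $\epsilon\le1/C_0$*
$$\log\|\mathcal P(\eta)\|\le C_0\epsilon\min(|\eta|/k,\ k/|\eta|).$$
*Further, the spectral radius of $\mathcal P(\eta)$ is at least $e^{\epsilon/C_0}$ on a subinterval of $[k,4k]$ of length $\epsilon k/C_0$.*

*Proof.* Rescale to $k=1$, drop the factor $e^{i\eta\xi}$, and put $\lambda=c_0\eta$. The Fourier transforms $h_\pm$ of $\phi\pm c_0\psi$ satisfy
$$h_\pm'=\pm i\lambda h_\pm+\tfrac i2\lambda\epsilon\beta\,(h_+-h_-).$$
This gives the upper bound for $|\eta|\le1$. For $|\eta|\ge1$ use (3.7) with $\mathcal N=0$. Its right side is then $O(\epsilon|g|)=O(\epsilon|w|/|\eta|)$, and $w_\pm=i\eta g_\pm$ at both ends of the cell.

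For $\lambda$ near $\pi$, first order perturbation gives the transfer matrix
$$-I-\frac{\pi\epsilon}2\begin{bmatrix}0&-i\bar\beta_1\\i\beta_1&0\end{bmatrix}+O(\epsilon^2+|\lambda-\pi|).$$
The displayed Hermitian matrix has eigenvalues $\pm|\beta_1|$. The last claim follows, for $|\lambda-\pi|$ less than a small multiple of $\epsilon$. ∎

Across an arbitrary interval, (3.5) shows that the multiplier has norm at most $\exp\int|b|$ in the variables $g_\pm$.

### 3.3 The choice of $c$

We may replace $\omega(h)$ by $\min(\omega(h),\sqrt h)$, since $1/\omega$ remains integrable at $0$. Note that $\omega(h)/h\to\infty$ as $h\to0$. Fix
$$\Gamma=200C_0,\quad\text{an integer }P\ge20C_0\Gamma,\quad c_0=1+\frac1{4P},\quad\alpha=\frac1{c_0+1},\quad\gamma=\frac1{c_0-1}.$$
For a large number $k_0$ define
$$k_j=k_0^{(1+1/P)^j},\quad A_j=k_j^{-P},\quad\epsilon_j=\omega(1/k_j),\quad n_j=\Big\lceil\frac{\Gamma\log k_j}{\epsilon_j}\Big\rceil,\quad\ell_j=\frac{n_j}{k_j}.$$
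From now on constants may depend on $\omega,\beta,\chi,P$, but not on $k_0$, on $j$, or on the integer $n$ below. They are absorbed by taking $k_0$ large.

We have $A_{j+1}=A_j/k_j$, $\ 2k_j\le k_{j+1}\le k_j^2\le k_{j+P}$, and $k_j^{-1}\le\epsilon_j\le k_j^{-1/2}$. Moreover
$$\ell_j\preccurlyeq\frac{\log k_j}{k_j\,\omega(1/k_j)}\preccurlyeq\int_{1/k_j}^{1/k_{j-1}}\frac{dh}{\omega(h)}.$$
The hypothesis on $\omega$ thus shows that $X_j:=26\gamma\sum_{i\ge j}\ell_i$ is at most $1/2$ and tends to zero as $j\to\infty$.

Fix $n\ge1$. At $\xi=0$ take $g_+=A_n\chi(k_ny)/\max\chi$ and $g_-=f_\pm=0$. We build $c$ in stages $j=n-1,\dots,0$. Stage $j$ occupies $[\xi_{j+1},\xi_j]$, where $\xi_i=0$ for $i\ge n$. We write $y_j$ for a point at which $|g_+(\xi_j,\cdot)|$ is largest.

A *trial* for stage $j$ is a continuation of $c$ beyond $\xi_{j+1}$ in two parts.

1. First comes an interval of length at most $y_{j+1}+11\gamma\ell_j$ on which $c=c_0$, apart from at most one *bump*
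$$c^2=c_0^2+\rho^2\chi\big((\xi-\xi_*)/\rho\big),\qquad\rho=k_j^{-40}.$$
2. Then come $n_j$ cells with parameters $(k_j,\epsilon_j)$.

The trial *succeeds* if $\max_y|g_+|\ge A_j$ at the end of some cell. In that case we stop it at the first such point and call that point $\xi_j$. In all trials $1/(8P)\le c-1\le1/(2P)$.

We show by downward induction that a successful trial exists, and that
$$y_j\le\frac1{k_j}+\frac{\xi_j-\xi_{j+P}}{2P}.\tag{3.10}$$
This holds for $j=n$. Suppose the stages $i>j$ have been built and satisfy (3.10). Summing gives $\sum_{i>j}y_i\le\sum_{i>j}\ell_i+\frac12\xi_{j+1}$. So any trial for stage $j$ ends at a point $\bar\xi$ with $\bar\xi\le\frac12\bar\xi+\frac12X_j$, that is,
$$\bar\xi\le X_j\le\tfrac12.\tag{3.11}$$
In particular $z$ stays supported in $y\le1$. The next three lemmas complete the induction.

**Lemma 7.** *During any trial for stage $j$, until it is stopped, the solution exists and*
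$$|g_+|\le2A_j,\qquad|z|\le k_jA_j,\qquad|z_y|\le k_j^4A_j.$$

*Proof.* The corresponding bounds hold in the earlier stages, by induction. Let $m_0,m_1$ be the suprema of $|z|,|z_y|$ from $\xi=0$ up to the current point.

The integral of $|b|$ over stage $i$ is $O(\log k_i)$. So, as long as $|g_+|\le2A_j$, (3.5) and (3.6) give
$$m_0\preccurlyeq\sum_{i\ge j}A_i\log k_i+m_0^2.$$
By continuity $m_0\preccurlyeq A_j\log k_j$, which implies the second bound. Before the cells we therefore have $|g_+|\le2A_{j+1}+C(\rho^2m_0+m_0^2)<A_j$. Within one cell $\max|g_+|$ increases by at most $C(\epsilon_jm_0+m_0^2)<A_j$. Hence the first bound persists until the trial is stopped.

In stage $i\ge j$ we have $|b'|+b^2\preccurlyeq k_i^2$ and $k_i^3A_i\le k_j^3A_j$. Differentiating the last relation in (3.6) and using (3.5), we find $|w_-|\preccurlyeq|w_+|+k_i|z|$ on $y=0$. Now integrate (3.7), first for $w_+$ and then for $w_-$, together with the $y$ derivatives of the equations for $f_\pm$. This gives $m_1\preccurlyeq k_j^3A_j+m_0m_1$, which implies the third bound. ∎

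**Lemma 8.** *Some trial for stage $j$ succeeds.*

*Proof.* We compare two trials which differ only by a bump. Write $k,A,\ell$ for $k_j,A_j,\ell_j$, and translate so that the stage begins at $\xi=0$.

*Step 1. The incoming wave.* Let $(v^0,p^0)$ solve (3.8) on $y>0$ with $c=c_0$, with the boundary condition in (3.2), and with the initial data $(v_2,p_2)(0,\cdot)$. Then
$$p^0+c_0v^0=\frac\alpha\gamma\,\theta^0(\xi+\alpha y),\qquad p^0-c_0v^0=\frac\gamma\alpha\,\theta^0(\xi-\gamma y)$$
for a compactly supported function $\theta^0$ on $\mathbb R$, with Lipschitz constant $O(k^4A)$. Since $|\theta^0(\alpha y_{j+1})|\ge A/k$,
$$|\theta^0|\ge\frac A{2k}\qquad\text{on }\mathcal I:=[\alpha y_{j+1},\ \alpha y_{j+1}+k^{-6}].\tag{3.12}$$

*Step 2. A test function.* In a separate variable $\xi'$, place the $n_j$ cells on $[0,\ell]$ and take $c=c_0$ for $\xi'<0$. Solve (3.8) backwards from the data
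$$(\psi,\phi)(\ell,y)=\chi\big(4k(y-5\ell)\big)\mathbf e,\qquad\mathbf e\in\{\mathbf e_1,\mathbf e_2\}.$$
For $0\le\xi'\le\ell$ the solution is supported in $\ell\le y\le10\ell$.

The Fourier transform of the data has size at least $1/(8k)$ on $[k,4k]$. Also $\|\mathcal P^{-n_j}\|=\|\mathcal P^{n_j}\|$, because $|\det\mathcal P|=1$. By Lemma 6, for one of the two choices of $\mathbf e$, the number $B:=\|(\psi,\phi)(0,\cdot)\|_{L^2}$ satisfies
$$k^{199}=k^{\Gamma/C_0-1}\preccurlyeq B.\tag{3.13}$$
Lemma 6 also bounds the $L^2$ norm at each $\xi'\in[0,\ell]$ by $Ck^{P/10}$, and shows that $\mathcal P^{-n_j}$ is bounded for $|\eta|\ge k^2$. Hence $\|(\psi,\phi)(0,\cdot)\|_{H^m}\preccurlyeq k^{2m}B$ for $m\le6$.

Continue the solution to $\xi'<0$, $y>0$ with the boundary condition $\psi=\phi$. This means
$$\phi+c_0\psi=\alpha^{-1}\varphi(\xi'+\alpha y),\qquad\phi-c_0\psi=-\gamma^{-1}\varphi(\xi'-\gamma y),$$
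where $\varphi\in C_c^\infty(\mathbb R)$ and $\|\varphi\|_{H^m}\preccurlyeq k^{2m}B$. Let $\varphi_-$ be the part of $\varphi$ on the negative axis. It is supported in $\mathcal I':=[-10\gamma\ell,-\gamma\ell]$.

The integral $\int\psi\phi\,dy$ is constant on $[0,\ell]$ and vanishes at $\xi'=\ell$. So $\|\phi-c_0\psi\|_{L^2}\ge B$ at $\xi'=0$. By Poincaré's inequality,
$$B\preccurlyeq\|\varphi_-\|_{L^2}\preccurlyeq\|\varphi_-'''\|_{L^2}.\tag{3.14}$$

*Step 3. The interaction.* For $\xi>0>\xi'$ define
$$Q(\xi,\xi'):=\int_0^\infty v^0(\xi,y)\,\psi_y(\xi',y)\,dy.$$
With $I_{p,q}:=\int_0^\infty\theta^0(\xi+py)\varphi'(\xi'+qy)\,dy$, the formulas in Steps 1 and 2 give
$$4c_0^2\alpha\gamma\,Q=\alpha^2(I_{\alpha,\alpha}-I_{\alpha,-\gamma})+\gamma^2(I_{-\gamma,-\gamma}-I_{-\gamma,\alpha}).$$
Now $(p\partial_\xi+q\partial_{\xi'})I_{p,q}=-\theta^0(\xi)\varphi'(\xi')$. Using $\gamma-\alpha=2\alpha\gamma$ and $\gamma+\alpha=2c_0\alpha\gamma$, we obtain, in the sense of distributions,
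$$(\partial_\xi+\partial_{\xi'})(\alpha\partial_\xi-\gamma\partial_{\xi'})(\alpha\partial_{\xi'}-\gamma\partial_\xi)Q=-2\alpha^2\gamma^2\,\theta^0(\xi)\,\varphi'''(\xi').$$

Test this identity against $\chi(k^6(\xi-\alpha y_{j+1}))\,\varphi_-'''(\xi')$ and move the derivatives onto the test function. By (3.12) and (3.14),
$$k^{-7}AB^2\preccurlyeq k^{24}B\max_{\mathcal I\times\mathcal I'}|Q|.$$
So there is a point $(\xi_*,\xi_*')\in\mathcal I\times\mathcal I'$ with
$$|Q(\xi_*,\xi_*')|\ge k^{-32}AB.\tag{3.15}$$

*Step 4. The two trials.* Let both trials start their cells at $\xi_*-\xi_*'$. The first has no bump and the second has a bump at $\xi_*$. Suppose neither succeeds, so that Lemma 7 applies to both up to the end of the last cell.

Apply (3.9) to each trial, using the test function of Step 2 with $\xi'=\xi-\xi_*+\xi_*'$. The coefficient $\check c$ is that of the first trial, and the boundary term vanishes. The initial values of $\Pi$ are equal and the final values are $O(kA)$. The terms $\mathcal N$ contribute $O(k^{2+P/10}A^2)=O(A)$. Subtracting the two identities gives, for the second trial,
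$$\Big|\int\rho^2\chi\big((\xi-\xi_*)/\rho\big)\int_0^\infty v_2\psi_y\,dy\,d\xi\Big|\preccurlyeq kA.\tag{3.16}$$

At $\xi_*$, integration along characteristics gives $|v_2-v^0|\preccurlyeq k^2A^2$. On the bump we have $|\partial_\xi v_2|\preccurlyeq k^4A$, $\|\psi_y\|_{L^2}\preccurlyeq k^2B$ and $\|\partial_\xi\psi_y\|_{L^2}\preccurlyeq k^4B$. So the inner integral in (3.16) differs from $Q(\xi_*,\xi_*')$ by
$$O\big((k^4A+\rho k^6)AB\big)=O(k^{-34}AB).$$
Then (3.15) and (3.16) give $\rho^3k^{-32}AB\preccurlyeq kA$, that is, $B\preccurlyeq k^{153}$. This contradicts (3.13). ∎

**Lemma 9.** *After a successful trial, (3.10) holds.*

*Proof.* If $j+P\ge n$, this follows from the support of $z$. Otherwise suppose (3.10) fails. Solve (3.8) backwards on the whole line, with the $c$ just constructed, from
$$(\psi,\phi)(\xi_j,y)=k_j^5\chi\big(k_j^5(y-y_j)\big)\,(1,c_0).$$
By Lemma 7, $|\Pi(\xi_j)|\ge A_j/2$. As $\xi$ decreases, the left edge of the support moves left with speed at most $1/(2P)$. So $(\psi,\phi)$ vanishes on $y=0$ for $\xi\ge\xi_{j+P}$.

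For each $\eta$ we have $\sum_l\min(|\eta|/k_l,k_l/|\eta|)\le4$. Also $n_l\epsilon_l\le2\Gamma\log k_i$ for $l\le i$. By Lemma 6, the multiplier from $\xi_j$ back to any point of stage $i$ is therefore $O(k_i^{8C_0\Gamma})$; the bumps and one incomplete cell contribute only a bounded factor. Fourier inversion gives $|\psi|+|\phi|\preccurlyeq k_i^{5+0.4P}$ in stage $i$.

Integrating (3.9) from $0$ to $\xi_j$, and including $\Pi(0)$ in the first sum, we get
$$A_j\preccurlyeq\sum_{i\ge j+P}k_i^{6+0.4P}A_i+\sum_{i\ge j}k_i^{7+0.4P}A_i^2\preccurlyeq k_{j+P}^{-0.55P}+k_j^{-1.55P}\preccurlyeq A_j^{1.1}.$$
This is false for large $k_0$. ∎

### 3.4 Passage to the limit

After stage $0$ put $c=c_0$. Consider
$$\mathcal E:=\|f_+\|_{L^1}+\|f_-\|_{L^1}+\|g_+\|_{L^1}+\frac{\alpha^2}\gamma\|g_-\|_{L^1},$$
which is $O(k_0A_0)$ at $\xi_0$. From (3.5) and (3.6),
$$\mathcal E'\le-(1-C\mathcal E)\big(|f_+|+|g_+|\big)\big|_{y=0}.$$
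Hence $\mathcal E$ is nonincreasing and $\int(|a|+|\theta|)\,d\xi\preccurlyeq k_0A_0$. Integration along characteristics then gives $|z|\preccurlyeq k_0A_0$. So the solution is global, and (3.3) defines a medium $M_n$ with $|\log s|+|\vartheta|\preccurlyeq k_0A_0$.

The $M_n$ are bounded in $C^\omega$. Indeed $s$ and $\vartheta$ are uniformly Lipschitz, and $\xi\mapsto x$ is uniformly bi-Lipschitz. On a cell, an increment of $c$ over a distance $h$ is
$$\preccurlyeq\omega(1/k_j)\min(k_jh,1)\le\omega(h).$$
The bumps are uniformly Lipschitz, and $c=c_0$ at the ends of all cells and bumps. By (3.11), stages $i\ge j$ lie in $[0,X_j]$, so the $M_n$ are also uniformly Lipschitz on each $[h,\infty)$.

The off-diagonal entries do not tend to zero. By Lemma 7, $|g_+(\xi_0,\cdot)|\ge\frac34A_0$ on $[y_0,y_0+k_0^{-5}]$. This part of $g_+$ reaches the boundary with an error $O(k_0^2A_0^2)$. So $|\theta|\ge A_0/2$ on a subinterval of $[0,2]$ of length $\alpha k_0^{-5}$. Since
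$$(M_n)_{12}=\tfrac12s^2(1-c^2)\sin2\vartheta$$
and $\vartheta$ is small, $\max_{[0,4]}|(M_n)_{12}|$ has a positive lower bound independent of $n$.

By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to some $M\in C^\omega$ with $M_{12}\not\equiv0$. It is Lipschitz on each $[h,\infty)$, and the ratio of its speeds is at least $1+1/(8P)$.

The data $z(0,\cdot)$ are $O(A_n)$. So (3.4) and Theorem 3(b) give $\zeta(0,\tau)\mathbf e_1=\mathbf e_1$ for the medium $(I,M)$. As $\zeta$ is symmetric, $\zeta(0,\tau)$ and $R$ are diagonal. Finally, changing the sign of $M_{12}$ conjugates $M$, and hence $R$, by $\operatorname{diag}(1,-1)$. This leaves a diagonal $R$ unchanged.

**QED**

## 4. Proof of Theorem 3

On $H^1(x,\infty)$ consider the symmetric bilinear form
$$\mathfrak b(\mathbf u,\mathbf w)=\int_x^\infty\big(\tau^{-1}\mathbf w'^TK\mathbf u'+\tau\mathbf w^TM\mathbf u\big).$$
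The real part of $\mathfrak b(\mathbf u,\bar{\mathbf u})$ is comparable to $(\operatorname{Re}\tau)\,e(\mathbf u)$, where $e(\mathbf u):=\int_x^\infty(|\mathbf u'/\tau|^2+|\mathbf u|^2)$. The Lax–Milgram lemma gives a unique solution of (1.2), holomorphic in $\tau$, and
$$\mathbf w(x)^T\zeta\mathbf f=\mathfrak b(\mathbf u,\mathbf w)\qquad\text{for all }\mathbf w\in H^1(x,\infty).\tag{4.1}$$
Taking for $\mathbf w$ a second solution, then $\bar{\mathbf u}$, and then a vector multiple of $e^{-|\tau|(\cdot-x)}$, we obtain the symmetry of $\zeta$, the positivity of its real part, and its bound.

The matrix solution $\Psi$ with $\Psi(0)=I$ is the Laplace transform of $U$. It is invertible at each $x$, since an $H^1$ solution vanishing at $x$ vanishes beyond $x$ and hence everywhere. Thus $\zeta=-\tau^{-1}K\Psi'\Psi^{-1}$, and differentiation gives (1.3). This proves (a).

For (b), let $\mathbf u,\tilde{\mathbf u}$ be the solutions for the two media with the values $Z\mathbf f,\tilde Z\mathbf g$ at $x$. By (4.1), $e(\mathbf u)\preccurlyeq|\mathbf f|^2/\operatorname{Re}\tau$, and similarly for $\tilde{\mathbf u}$. Also
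$$\mathbf g^T(\tilde Z-Z)\mathbf f=\int_x^\infty\big(\tau^{-1}\tilde{\mathbf u}'^T(K-\tilde K)\mathbf u'+\tau\tilde{\mathbf u}^T(M-\tilde M)\mathbf u\big).$$
The Cauchy–Schwarz inequality gives (1.4). It also gives the convergence statement, because $(M-M_n)\mathbf u\to0$ in $L^2$ by dominated convergence.

Part (c) is the usual domain of dependence property, since all speeds are at most $\kappa$.

**QED**
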